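\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\W}{\mathcal W}

\title{The Approximation Ratio of Ward's Method for Euclidean Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ward's method is the standard agglomerative algorithm for hierarchical $k$-means clustering. It is known to be a constant-factor approximation on the line and on well-separated data. This leaves open whether the factor is constant in every fixed dimension, as it is for complete-linkage, and whether it is bounded by any function of $k$ and the dimension $d$. We answer both questions. On every input in $\R^d$ the approximation ratio is at most $2^{O(d)}k$. It is also at most $k^{O(\log k)}$, whatever the dimension and the number of points. On the other hand, the ratio is $\Omega(k^{0.41})$ already in $\R^{14}$. The worst-case ratio is therefore $k^{\Theta(1)}$ in every fixed dimension $d\ge 14$. The upper bounds rest on a potential function argument, with a random Gaussian projection removing the dependence on the dimension.
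\end{abstract}

\section{Introduction}

Most hierarchical clusterings computed in practice come from linkage algorithms, which start from singletons and merge two clusters at a time. For Euclidean data a default choice is the method of \citet{Ward}, which always performs the merge that increases the $k$-means cost the least. The cost of a partition $\mathcal P$ of points $x\in\R^d$ with weights $w_x>0$ is
\[
\operatorname{cost}(\mathcal P)=\sum_{A\in\mathcal P}\sum_{x\in A}w_x\|x-\mu_A\|^2,
\]
where $\mu_A$ is the centroid of $A$. The approximation ratio at level $k$ compares the cost $W_k$ of Ward's $k$ clusters with the smallest cost $\OPT$ of any $k$ clusters.

The corresponding question for complete-linkage and the diameter objective has a clean answer. In every fixed dimension, \citet{ABKS} proved a ratio of $O(\log k)$, and \citet{GR} improved it to $O(1)$. The closest work to ours is the analysis of Ward's method by \citet*{GRS}. They proved a ratio of $2$ for well-separated inputs and a ratio of $O(1)$ for $d=1$. They also gave instances with $k=2^d$ and ratio $\Omega((3/2)^d)$.

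These results are consistent with a constant ratio in every fixed dimension. They are equally consistent with a ratio that grows with the number of points $n$, even for $k=d=2$. To our knowledge, no bound independent of $n$ was known for general inputs with $d\ge2$. In this paper \emph{we show that the ratio is bounded by a function of $k$ alone, and that in every sufficiently large fixed dimension it grows polynomially in $k$.}

Our use of a potential function follows the study of Euclidean hierarchical clustering by \citet*{CCNY}, who work with the objective of \citet{MW}. On the line, they analyze average-linkage with a potential function. Comparing the merge that was chosen with merges that were rejected gives one inequality per step, and these inequalities telescope. They then obtain a dimension-free guarantee by projecting on a single Gaussian vector. A Gaussian projection also appears in our analysis, through Sudakov's inequality.

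\paragraph{Contributions.}
We begin with low-dimensional data. In Section~\ref{sec:low} we prove $W_k\le 2^{O(d)}k\cdot\OPT$. The main difficulty is that the telescoping sum runs over all $n-k$ merges. We remove the dependence on $n$ with a bicriteria guarantee: when Ward's method has $k\cdot(2d)^{O(d)}$ clusters left, its cost is $O(d^2\log^2(2d))\cdot\OPT$.

In Section~\ref{sec:high} we turn to high dimensions and prove $W_k\le k^{O(\log(2\min(d,k)))}\cdot\OPT$. In particular, for each fixed $k$ Ward's method is a constant-factor approximation in all dimensions. Our upper bounds hold for arbitrary weights and arbitrary tie-breaking.

Finally, in Section~\ref{sec:hard} we give instances in $\R^{14}$ with ratio $\Omega(k^{\log_2(4/3)})$. As the fixed dimension increases, the exponent tends to $\log_2(3/2)\approx0.585$.

\paragraph{Further related work.}
Other algorithms do produce hierarchies that are constant-factor approximations at all levels, both for $k$-center \citep{DL} and for $k$-median and $k$-means \citep{Plaxton,LNRW}. Complete-linkage in general metrics is analyzed by \citet{AGRSW} and \citet{DLaber}. Treating early and late merges separately, with a volume argument for the early ones, goes back to \citet{ABKS}. An averaging bound over the last steps of a greedy algorithm appears in the analysis of reverse greedy for $k$-median \citep{CKY}.

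\paragraph{Open problems.}
Our bounds leave three gaps. (1) Is the ratio constant for $2\le d\le13$? We prove only $O(k)$. (2) What is the exact exponent of $k$ in fixed dimension? (3) Can the dimension-free bound be made polynomial in $k$?

\section{Preliminaries}

\paragraph{Euclidean data.}
The input consists of $n$ weighted points in $\R^d$. For a cluster $A$, let $w_A$ be its total weight. For a vector-valued function $f$ on the points, let $f_A$ be its weighted average over $A$. For disjoint $A,B$ and every vector $y$,
\begin{equation}\label{eq:pyth}
w_A\|f_A-y\|^2+w_B\|f_B-y\|^2=w_{A\cup B}\|f_{A\cup B}-y\|^2+D^f(A,B),
\end{equation}
where $D^f(A,B)=\frac{w_Aw_B}{w_A+w_B}\|f_A-f_B\|^2$. For $f(x)=x$ we write $D(A,B)$. This is the increase in cost caused by merging $A$ and $B$.

\paragraph{Ward's method.}
The algorithm repeatedly merges a pair minimizing $D$. Let $\W_N$ be its partition into $N$ clusters and $W_N$ the cost of this partition. Let $D_N=W_{N-1}-W_N$ be the cost of the next merge. We set $W_N=0$ for $N\ge n$. The Lance--Williams formula for Ward's method \citep{Wishart} reads
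\begin{equation}\label{eq:LW}
D(A\cup B,Q)=\frac{(w_A+w_Q)D(A,Q)+(w_B+w_Q)D(B,Q)-w_QD(A,B)}{w_A+w_B+w_Q}.
\end{equation}
It implies that the merge costs never decrease during an execution.

\paragraph{A general upper bound.}
Every finite set of reference points gives a benchmark for the cheapest merge.

\begin{lemma}\label{lem:bench}
Let $\mathcal A$ be a family of disjoint clusters with $D(A,B)\ge s\ge0$ for all distinct $A,B\in\mathcal A$. For every finite nonempty $Z\subset\R^d$,
\[
(|\mathcal A|-|Z|)\,s\le\sum_{A\in\mathcal A}w_A\dist(\mu_A,Z)^2.
\]
\end{lemma}
\begin{proof}
Assign each cluster to a point of $Z$ nearest to its centroid. Suppose $j\ge1$ clusters are assigned to $z$, and run Ward's method on these alone. It makes $j-1$ merges, each of cost at least $s$. By \eqref{eq:pyth} their total cost is at most $\sum_Aw_A\|\mu_A-z\|^2$, where the sum is over these $j$ clusters. Now sum over $z$.
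\end{proof}

\paragraph{Centers and residuals.}
We assume $k\ge2$ and $\OPT>0$, since otherwise $W_k=\OPT$. Fix an optimal set $C$ of at most $k$ centers. It lies in an affine subspace of dimension at most
\[
\kappa=\min(d,k).
\]
Write each point as $x=c(x)+\nu(x)$, where $c(x)\in C$ is its center and $\nu(x)$ is its \emph{residual}. Then $\mu_A=c_A+\nu_A$, and $\sum_Aw_A\|\nu_A\|^2\le\OPT$ for every partition. Let $v_A$ be the average of $\|c(x)-c_A\|^2$ over $A$. Our potential function is
\[
\Phi_N=W_N+\OPT.
\]
Both $v_A$ and $\dist(\mu_A,C)^2$ are at most the average of $\|c(x)-\mu_A\|^2$ over $A$. By Minkowski's inequality,
\begin{equation}\label{eq:var}
\sum_{A\in\W_N}w_A\max\{v_A,\dist(\mu_A,C)^2\}\le\big(\sqrt{W_N}+\sqrt{\OPT}\big)^2\le2\Phi_N.
\end{equation}

When many clusters remain, we can afford reference sets that are larger and more accurate than $C$.

\begin{definition}[Sketch]
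A finite set $Z\subset\R^d$ is an $\epsilon$-sketch if every random vector $X$ with values in $C$ satisfies $\dist(\mathbb EX,Z)^2\le\epsilon^2\,\mathbb E\|X-\mathbb EX\|^2$.
\end{definition}

For an $\epsilon$-sketch $Z$ and any cluster $A$ we then have
\begin{equation}\label{eq:sketch}
\dist(\mu_A,Z)^2\le2\|\nu_A\|^2+2\epsilon^2v_A.
\end{equation}

\section{Ward's Method in Low Dimensions}\label{sec:low}

In this section we prove the following bound.

\begin{theorem}\label{thm:low}
For every input in $\R^d$ and every $k$, Ward's method satisfies $W_k\le2^{O(\kappa)}k\cdot\OPT$.
\end{theorem}

We show (i) that small sketches slow the growth of the potential, (ii) that small sketches exist, and (iii) that the early merges are cheap in total. All three steps hold in every dimension, and we reuse them in Section~\ref{sec:high}.

\paragraph{Growth of the potential.}

\begin{lemma}\label{lem:growth}
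\emph{(a)} For every integer $q>k$ we have $\Phi_k\le25q\,\Phi_q$.

\emph{(b)} Let $1\le p<q$ be integers. Suppose that for each integer $N\in(p,q]$ there is an $\epsilon_N$-sketch of size at most $N/4$. Then
\[
\Phi_p\le\exp\Big(6\sum_{p<N\le q}\frac{\epsilon_N^2}N\Big)\Big(\Phi_q+3\,\OPT\ln\frac qp\Big).
\]
\end{lemma}
\begin{proof}
Every pair of clusters in $\W_N$ has merge cost at least $D_N$, so Lemma~\ref{lem:bench} applies with $s=D_N$. For $N>n$ we have $D_N=0$, and the bounds on $D_N$ below are trivial.

(a) Let $N=k+j$ and $y_N=\sqrt{\Phi_N/\OPT}\ge1$. Taking $Z=C$ and using \eqref{eq:var} gives $jD_N\le(y_N^2+2y_N)\OPT$. Hence $y_{N-1}^2\le y_N^2+(y_N^2+2y_N)/j$, and so
\[
y_{N-1}+2\le\Big(1+\frac1{2j}\Big)(y_N+2).
\]
The product of these factors over $1\le j\le q-k$ is at most $\sqrt{eq}$. Thus $y_k\le3y_q\sqrt{eq}$, and $9e<25$.

(b) Taking $Z$ to be the sketch and using \eqref{eq:var} and \eqref{eq:sketch} gives $\frac34ND_N\le2\,\OPT+4\epsilon_N^2\Phi_N$. Therefore each step satisfies
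\begin{equation}\label{eq:star}
\Phi_{N-1}\le\Big(1+\frac{6\epsilon_N^2}N\Big)\Phi_N+\frac{3\,\OPT}N.\tag{$\star$}
\end{equation}
Applying \eqref{eq:star} for $N=q,\dots,p+1$ proves the claim.
\end{proof}

\paragraph{Small sketches.}
For $p\in C$, let $K_p$ be the convex hull of the origin and the unit vectors $(p'-p)/\|p'-p\|$ with $p'\in C\setminus\{p\}$. Let $M(\delta)$ be the least number such that every $K_p$ can be covered by $M(\delta)$ balls of radius $\delta$. The next lemma combines these covers across scales, using the usual counting argument for nested nets (see, e.g., \citealp{HM}).

\begin{lemma}\label{lem:sketch}
For every $\epsilon\in(0,1]$ there is an $\epsilon$-sketch of size at most $5k\log_2(64/\epsilon)\,M(\epsilon/32)$.
\end{lemma}
\begin{proof}
Here and below, a power of two may have any integer exponent. Let $\delta\in(\epsilon/32,\epsilon/16]$ be a power of two. For each power of two $r$, choose a maximal set $C_r\subseteq C$ with pairwise distances greater than $r$, in such a way that $C_{2r}\subseteq C_r$. Every center is within distance $r$ of $C_r$.

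For a power of two $R$ and $p\in C_{\delta R}$, call $(p,R)$ \emph{active} if another point of $C_{\delta R}$, its witness, is within distance $2R/\delta$ of $p$. Let $Z$ consist of $C$ together with, for each active pair, the centers of $M(\delta)$ balls of radius $\delta R$ covering $p+RK_p$.

Fix $R$. The active points that belong to $C_{4R/\delta}$ have distinct witnesses, and these witnesses lie outside $C_{4R/\delta}$. So at most $2|C_{\delta R}\setminus C_{4R/\delta}|$ pairs $(p,R)$ are active. Each center belongs to this difference for at most $\log_2(4/\delta^2)$ values of $R$. Hence $|Z|\le k+2k\log_2(4/\delta^2)M(\delta)$, which is within the stated bound.

Now let $X$ take values in $C$, with mean $m$ and $v=\mathbb E\|X-m\|^2$. If $v=0$ then $m\in C$. Otherwise choose a power of two $R\in[4\sqrt v,8\sqrt v)$. Some center is within $\sqrt v$ of $m$, so some $p\in C_{\delta R}$ is within $R/4+\delta R\le R/2$ of $m$. Consequently
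\[
\mathbb E\|X-p\|^2=v+\|m-p\|^2\le R^2.
\]
In particular $\mathbb E\|X-p\|\le R$, which implies $m\in p+RK_p$.

If $(p,R)$ is active, then $\dist(m,Z)\le\delta R$. If it is not, every center is either within $\delta R$ of $p$ or farther than $R/\delta$ from $p$. Then
\[
\|m-p\|\le\mathbb E\|X-p\|\le\delta R+\frac\delta R\,\mathbb E\|X-p\|^2\le2\delta R.
\]
In both cases $\dist(m,Z)\le2\delta R\le\epsilon\sqrt v$.
\end{proof}

Each $K_p$ lies in a unit ball of dimension at most $\kappa$, so $M(\delta)\le(3/\delta)^\kappa$ for $\delta\le1$. Since $20\log_2(64/\epsilon)\le120/\epsilon$, the sketch satisfies $4|Z|\le k(120/\epsilon)^{2\kappa}$. Put $N_0=120^{2\kappa}k$. We conclude that
\begin{equation}\label{eq:vol}
\text{for every $N\ge N_0$ there is an $\epsilon_N$-sketch of size at most $N/4$, with }\epsilon_N^2=(N_0/N)^{1/\kappa}.
\end{equation}

\paragraph{The early merges.}
Applying Lemma~\ref{lem:growth}(b) with $q=n$ would lose a factor $\ln n$, because it pays for all the residuals each time the number of clusters halves. To avoid this we charge only for the part of the residuals that the merges actually average out.

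\begin{theorem}\label{thm:early}
Let $N_1=(1000\kappa)^\kappa N_0$. Then $W_{N_1}\le O(\kappa^2\log^2(2\kappa))\cdot\OPT$.
\end{theorem}
\begin{proof}
Let $t=D_{N_1}$. We may assume $t>0$, as otherwise $W_{N_1}=0$. Call the numbers $t,t/2,t/4,\dots$ \emph{levels}. For a level $s$, let $\mathcal P_s$ be the partition after all merges of cost less than $s$, and let $N(s)\ge N_1$ be its size. Any two of its clusters have merge cost at least $s$. Define the finite quantity
\[
Y=\sum_s sN(s).
\]
The difference $N(s)-N_1$ counts the merges of cost at least $s$ among the first $n-N_1$. For $0\le D\le t$, the levels $s\le D$ sum to at least $D$. Therefore
\begin{equation}\label{eq:Y}
Y\ge W_{N_1}+2tN_1,
\end{equation}
and it suffices to bound $Y$.

Call $A\in\mathcal P_s$ \emph{noisy} if $w_A\|\nu_A\|^2\ge s/16$, and \emph{quiet} otherwise. Call a level quiet if at least half of its clusters are quiet. Let $Y_1$ be the contribution of the quiet levels to $Y$, and let
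\[
Y_2=\sum_s s\cdot|\{A\in\mathcal P_s:A\text{ is noisy}\}|.
\]
Then $Y\le Y_1+2Y_2$.

\medskip\noindent\emph{Quiet levels.}
Suppose level $s$ has $N=N(s)$ clusters, of which $q\ge N/2$ are quiet. Apply Lemma~\ref{lem:bench} to the quiet clusters and the sketch from \eqref{eq:vol}. By \eqref{eq:var} and \eqref{eq:sketch},
\[
\frac{qs}2\le\frac{qs}8+4\epsilon_N^2\Phi_{N_1},\qquad\text{so}\qquad sN\le22\,(N_0/N)^{1/\kappa}\,\Phi_{N_1}.
\]
Consider the quiet levels with $N(s)\in[2^jN_1,2^{j+1}N_1)$. Together they contribute at most four times as much as the largest such level. Since $\sum_{j\ge0}2^{-j/\kappa}\le2\kappa$, we get
\begin{equation}\label{eq:Y1}
Y_1\le176\,\kappa\,(N_0/N_1)^{1/\kappa}\,\Phi_{N_1}\le\frac{Y+\OPT}4.
\end{equation}

\medskip\noindent\emph{The merge forest.}
The first $n-N_1$ merges form a binary forest whose nodes are clusters. Above each root we add a \emph{virtual} node $z$, and we set $\nu_z=0$. We name each edge by its lower endpoint. For a node $u$ with sibling $u'$, put
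\[
\tau_u=D(u,u'),\qquad D^\nu_u=D^\nu(u,u'),\qquad D^c_u=D^c(u,u')\le2\tau_u+2D^\nu_u.
\]
For a root $u$, put $\tau_u=t$ and $D^\nu_u=w_u\|\nu_u\|^2$. Let $\eta\in(0,1/2]$ be a parameter to be fixed later. Give each edge the budget $\omega_u=D^\nu_u+\eta\tau_u$. Each merge is counted on two edges, so \eqref{eq:pyth} and \eqref{eq:Y} give
\begin{equation}\label{eq:budget}
\sum_u\omega_u\le2\,\OPT+2\eta Y.
\end{equation}

We need to know that light clusters are moved little by merges among much heavier ones.

\begin{lemma}\label{lem:move}
Let $G$ be a family of disjoint clusters in the forest, of total weight at most $m$, all below a node $z$. Let $T$ be the set of edges on their paths to $z$. Let $f=\nu$, or let $f=c$ and $z$ be non-virtual. Then
\[
\sum_{A\in G}w_A\|f_A-f_z\|^2\le4\sum_{u\in T}\min\big\{1,\sqrt{m/w_u}\big\}\,D^f_u.
\]
\end{lemma}
\begin{proof}
Apply \eqref{eq:pyth} with $y=f_z$ at each merge on these paths, from the top down, and discard nonnegative terms. This gives the weaker bound
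\begin{equation}\label{eq:weak}
\sum_{A\in G}w_A\|f_A-f_z\|^2\le\sum_{u\in T}D^f_u.
\end{equation}
When $z$ is virtual, the initial term $w_u\|\nu_u\|^2$ of the root $u$ is exactly $D^\nu_u$.

Let $T_0=\{u\in T:w_u<4m\}$, and for $j\ge1$ let $T_j=\{u\in T:4^jm\le w_u<4^{j+1}m\}$. Put $\Gamma_j=\sum_{u\in T_j}D^f_u$. For $A\in G$ let $A_0=A$. For $j\ge1$ let $A_j$ be the first node of weight at least $4^jm$ on the path from $A$ to $z$, or $z$ if there is none. The path from $A_j$ to $A_{j+1}$ uses only edges of $T_j$. We claim that
\[
\sum_{A\in G}w_A\|f_{A_j}-f_{A_{j+1}}\|^2\le4^{-j}\Gamma_j.
\]
For $j=0$, split $G$ according to the node $A_1$ and apply \eqref{eq:weak} to each part. The parts use disjoint sets of edges. For $j\ge1$ and $A_j\ne A_{j+1}$, applying \eqref{eq:weak} to the single cluster $A_j$ gives $\|f_{A_j}-f_{A_{j+1}}\|^2\le\Gamma_j/(4^jm)$, which suffices.

By the Minkowski and Cauchy--Schwarz inequalities,
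\[
\sum_{A\in G}w_A\|f_A-f_z\|^2\le\Big(\sum_j2^{-j}\sqrt{\Gamma_j}\Big)^2\le2\sum_j2^{-j}\Gamma_j.
\]
Finally, $2^{-j}\le2\min\{1,\sqrt{m/w_u}\}$ for every $u\in T_j$.
\end{proof}

\noindent\emph{Grouping the noisy clusters.}
Let $E=\lceil2(1+\eta^{-1/2})^\kappa\rceil$. For a level $s$ and a power of two $a$, the \emph{class} $(s,a)$ consists of the noisy clusters of $\mathcal P_s$ with weight in $[a,2a)$. We divide each class into groups by sending its members up the forest and processing the nodes bottom-up. When at least $E$ members meet at a node, they stop there and form a \emph{full} group. The members that reach a given virtual node form a \emph{leftover} group.

Every group $G$ has fewer than $2E$ members, so its weight is at most $4Ea$. Let $z$ be the node where it stops, and let $T(G)$ be the set of edges its members traverse. Members that traverse the same edge end in the same group. Hence the sets $T(G)$ within one class are disjoint. Also, every $u\in T(G)$ satisfies $w_u\ge a$ and $\tau_u\ge s$.

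Put $\theta_{u,a}=\min\{1,\sqrt{4Ea/w_u}\}$. We claim that
\begin{equation}\label{eq:group}
|G|\,s\le384\sum_{u\in T(G)}\theta_{u,a}\,\omega_u.
\end{equation}
For a leftover group this follows from Lemma~\ref{lem:move} with $f=\nu$, because its members are noisy and $\nu_z=0$.

For a full group, let $\sigma=\sqrt{s/a}$. Any two members have weights below $2a$ and merge cost at least $s$, so their centroids are more than $\sigma$ apart. Call a member $A$ \emph{tame} if
\[
\|\nu_A-\nu_z\|\le\frac\sigma4\qquad\text{and}\qquad\|c_A-c_z\|\le\frac\sigma{4\sqrt\eta}.
\]
The points $c_A$ of the tame members are more than $\sigma/2$ apart, and they lie in the affine hull of $C$. Comparing volumes, there are at most $(1+\eta^{-1/2})^\kappa\le|G|/2$ of them. Every other member contributes at least $s/16$ to the first sum below, so Lemma~\ref{lem:move} gives
\begin{align*}
\frac{|G|s}{32}&\le\sum_{A\in G}w_A\big(\|\nu_A-\nu_z\|^2+\eta\|c_A-c_z\|^2\big)\\
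&\le4\sum_{u\in T(G)}\theta_{u,a}\big(D^\nu_u+\eta D^c_u\big)\le12\sum_{u\in T(G)}\theta_{u,a}\,\omega_u.
\end{align*}
This proves \eqref{eq:group}.

\medskip\noindent\emph{Summing the charges.}
Since $|G|<2E$, inequality \eqref{eq:group} remains true when each term $\theta_{u,a}\omega_u$ is capped at $Es$. Summing over all groups and classes,
\[
Y_2\le384\sum_u\ \sum_{a\le w_u}\ \sum_{s\le\tau_u}\min\{Es,\theta_{u,a}\omega_u\}.
\]
Let $L=\log_2(E/\eta)$, and fix $u$ and $a$. The terms with $Es\le\theta_{u,a}\omega_u$ sum to at most $2\theta_{u,a}\omega_u$. Because $\tau_u\le\omega_u/\eta$, there are at most $1+L+\log_2(1/\theta_{u,a})$ other terms. So the innermost sum is at most
\[
\theta_{u,a}\big(3+L+\log_2(1/\theta_{u,a})\big)\,\omega_u.
\]
At most $3+\log_2E$ values $a\le w_u$ have $\theta_{u,a}=1$. Over the remaining values, $\theta_{u,a}$ decreases geometrically with ratio $2^{-1/2}$. The sum over $a$ is therefore $O(L^2)\,\omega_u$, and \eqref{eq:budget} gives
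\begin{equation}\label{eq:Y2}
2Y_2\le b_0L^2(\OPT+\eta Y)
\end{equation}
for an absolute constant $b_0$.

We have $L=O(\kappa\log(1/\eta))$. Take $\eta=(b_1\kappa)^{-3}$ for a large absolute constant $b_1$. Then $b_0L^2\eta\le1/4$ and $L=O(\kappa\log(2\kappa))$. Adding \eqref{eq:Y1} and \eqref{eq:Y2} yields $Y\le Y/2+O(L^2)\,\OPT$, and the theorem follows from \eqref{eq:Y}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
The sketches in \eqref{eq:vol} satisfy $\sum_{N>N_0}\epsilon_N^2/N\le\kappa$. The two parts of Lemma~\ref{lem:growth} give
\[
W_k\le25N_0\,\Phi_{N_0}\le25N_0\,e^{6\kappa}\big(\Phi_{N_1}+3\kappa\ln(1000\kappa)\,\OPT\big).
\]
By Theorem~\ref{thm:early}, this is at most $2^{O(\kappa)}k\cdot\OPT$.
\end{proof}

\section{Ward's Method in High Dimensions}\label{sec:high}

Since $\kappa\le k$, Theorem~\ref{thm:low} already gives the dimension-free ratio $2^{O(k)}$. The exponential loss comes from covering $K_p$ as though it were a whole ball. Projecting on a random Gaussian vector shows that $K_p$ is much smaller than a ball.

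\begin{theorem}\label{thm:high}
For every input in $\R^d$ and every $k$, Ward's method satisfies $W_k\le k^{O(\log(2\kappa))}\cdot\OPT$. In particular, it is a $k^{O(\log k)}$-approximation in every dimension.
\end{theorem}
\begin{proof}
Let $\mathbf g$ be a standard Gaussian vector in $\R^d$. We use Sudakov's inequality \citep[Section 7.4]{Vershynin}: there is an absolute constant $b_2$ such that every nonempty bounded set $K\subset\R^d$ can be covered by at most
\[
\exp\Big(b_2\,\delta^{-2}\big(\mathbb E\sup_{y\in K}\langle\mathbf g,y\rangle\big)^2\Big)
\]
balls of radius $\delta$. Its application to polytopes, which opens the next proof, is classical; the same covering bound is also given by Maurey's empirical method.

\begin{lemma}\label{lem:gauss}
There is an absolute integer constant $b\ge2$ such that, for every $\epsilon\in(0,1]$, there is an $\epsilon$-sketch of size at most $k^{b/\epsilon^2}/4$.
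\end{lemma}
\begin{proof}
The projection of $K_p$ on $\mathbf g$ is an interval. Its right endpoint is the projection of a vertex of $K_p$, so it is the maximum of at most $k$ centered Gaussians of variance at most $1$. The expectation of this maximum is at most $\sqrt{2\ln k}$. Hence $M(\delta)\le k^{2b_2/\delta^2}$. The claim follows from Lemma~\ref{lem:sketch}, as $k\ge2$.
\end{proof}

Let $N_2=k^b$. For every $N\ge N_2$, Lemma~\ref{lem:gauss} gives an $\epsilon_N$-sketch of size at most $N/4$ with $\epsilon_N^2=b\ln k/\ln N$. If $N_1\le N_2$, then $\Phi_{N_2}\le\Phi_{N_1}$. Otherwise, since $\ln N_1=\ln k+O(\kappa\log(2\kappa))$,
\[
\sum_{N_2<N\le N_1}\frac{\epsilon_N^2}N\le b\ln k\cdot\ln\frac{\ln N_1}{\ln N_2}=O(\log k\cdot\log(2\kappa)).
\]
In both cases, Lemma~\ref{lem:growth}(b) and Theorem~\ref{thm:early} give $\Phi_{N_2}\le k^{O(\log(2\kappa))}\,\OPT$. By Lemma~\ref{lem:growth}(a) we have $W_k\le25k^b\,\Phi_{N_2}$, which completes the proof.
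\end{proof}

\section{Hard Instances for Ward's Method in Fixed Dimension}\label{sec:hard}

In the instance of \citet{GRS}, light points keep merging with one another instead of joining nearby heavy points. Each round of merges uses a new coordinate. The distances change geometrically from round to round, and we show that this allows the coordinates to be reused cyclically, much as in the embedding of \citet{Assouad}.

\begin{theorem}\label{thm:hard}
For every sufficiently large $k$ there is an input in $\R^{14}$ on which Ward's method has ratio $\Omega(k^{\log_2(4/3)})$, however ties are broken. For every $\alpha\in(0,\log_2(3/2))$, the same holds with ratio $\Omega_\alpha(k^\alpha)$ in a dimension depending only on $\alpha$.
\end{theorem}
\begin{proof}
For $\gamma\in(0,1)$, put $\beta=\gamma^d$ and $\rho=1-\beta/(1-\beta)$. We choose $\gamma$ and $d$ so that
\begin{equation}\label{eq:param}
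\beta\le\frac15\qquad\text{and}\qquad\rho^2\sum_{i=1}^d\gamma^{2i}>2.
\end{equation}
The first condition implies $\rho\ge3/4$. For $\gamma^2=3/4$ and $d=14$ we have $\beta<0.134$ and $\rho>0.845$, and the sum equals $3(1-\beta^2)>2.94$. So \eqref{eq:param} holds. For $\gamma^2=2^{-\alpha}>2/3$ it holds for all large $d$, because $\gamma^2/(1-\gamma^2)>2$.

\medskip\noindent\emph{The instance.}
Let $e_0,\dots,e_{d-1}$ be the standard basis. For a string $\xi\in\{-1,1\}^j$, define
\[
p_\xi=\sum_{i=1}^j\xi_i\,\gamma^i\,e_{i\bmod d}.
\]
Fix $h\ge1$ and let $k=2^{h+d}$. Place a \emph{light} point of weight $1$ at $p_\xi$ for each string of length $h$. Place a \emph{heavy} point of large integer weight $H$ at $p_\zeta$ for each string of length $h+d$. For an unweighted instance, use $H$ coincident copies, which merge first at no cost.

Call two strings of length $j$ \emph{siblings} if they differ only in the last entry. Their points are at distance $2\gamma^j$. We need two further distance bounds.

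First, let $\xi\ne\xi'$ have length $j$ and not be siblings. They first differ at some index $i<j$; consider coordinate $i\bmod d$. If $i+d>j$, the points differ there by exactly $2\gamma^i$. Otherwise they differ by at least $2\gamma^i(1-\beta-\beta^2-\cdots)=2\rho\gamma^i\ge2\rho\gamma^j/\beta$. In either case
\begin{equation}\label{eq:cousin}
\|p_\xi-p_{\xi'}\|>2\gamma^j.
\end{equation}

Second, let $\xi$ have length $j\in[1,h]$ and let $\zeta$ have length $h+d$. If $\zeta$ extends $\xi$, then for each $i=1,\dots,d$ the points differ by at least $\rho\gamma^{j+i}$ in coordinate $(j+i)\bmod d$. If instead the strings first differ at an index $i\le j$, then the points differ by at least $2\rho\gamma^i\ge\frac32\gamma^j$ in coordinate $i\bmod d$. Using \eqref{eq:param}, in either case
\begin{equation}\label{eq:heavy}
\|p_\xi-p_\zeta\|^2>2\gamma^{2j}.
\end{equation}

\medskip\noindent\emph{The execution.}
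We show by induction that Ward's method runs in rounds $j=h,h-1,\dots,1$. At the start of round $j$ the heavy points are singletons. The other clusters have weight $w=2^{h-j}$ and centroids $p_\xi$, one for each string $\xi$ of length $j$. This holds for $j=h$.

Merging two siblings costs $s_j=2w\gamma^{2j}$. By \eqref{eq:cousin}, every other merge of two light clusters costs strictly more. By \eqref{eq:heavy}, so does every merge of a light cluster with a heavy point, once $H$ is large enough. The heavy points are distinct, so for large $H$ merging two of them also costs more than $s_j$. There are finitely many such conditions, so one value of $H$ serves all rounds.

After two siblings merge, \eqref{eq:LW} shows that every merge involving their union costs more than $s_j$. Thus all sibling pairs merge before any other pair does. This produces the configuration for round $j-1$.

\medskip\noindent\emph{The ratio.}
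After round $1$ there are $k+1$ clusters, so $W_k\ge s_1=2^h\gamma^2$. Alternatively, we can assign each light point to a heavy point whose string extends its own. This gives
\[
\OPT\le2^h\sum_{i=h+1}^{h+d}\gamma^{2i}\le\frac{2^h\gamma^{2h+2}}{1-\gamma^2}.
\]
Therefore
\[
\frac{W_k}{\OPT}\ge(1-\gamma^2)\,\gamma^{-2h}=(1-\gamma^2)\Big(\frac k{2^d}\Big)^{\log_2(1/\gamma^2)}.
\]
For general $k$, take the largest $h$ with $2^{h+d}\le k$, and add $k-2^{h+d}$ points sufficiently far from each other and from the instance. This changes neither the rounds nor the upper bound on $\OPT$.
\end{proof}

\end{document}
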